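\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\co}{\mathcal{CO}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\tr}{tr}

\title{The Differential Forms Model and the Pearl Model Define the Same Algebra over Quantum Cohomology}
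\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} Bar-Lev proved, under five regularity assumptions, that Lagrangian Floer cohomology in the differential forms model is an algebra over quantum cohomology. We show that three of the assumptions follow from the other two. For the trivial bounding pair, we show that the algebra is computed by a pearl complex with integer structure constants. For a monotone Lagrangian it is isomorphic to the algebra of Biran-Cornea. When the forms model is defined by Kuranishi structures, this isomorphism holds for every closed monotone spin Lagrangian, with no regularity assumption. As an application, we obtain independence of the almost complex structure in the monotone spin case without assuming a regular pseudo-isotopy.

\tableofcontents

\section{Introduction}

\subsection{Main results}

Throughout, $L$ is a closed connected Lagrangian, with a relative spin structure, in a closed symplectic manifold $(X^{2n},\omega)$, and $J$ is a tame almost complex structure. There are two standard ways to deform the cohomology of $L$ by $J$-holomorphic disks. In the first, differential forms are pulled back to moduli spaces of disks and integrated along fibers \cite{cyc,torbd,ST}. The result is a ring $HF^*(L)$ over a real Novikov ring $\Lambda$. In the second, proposed by Oh \cite{Oh} and developed for monotone $L$ by Biran-Cornea \cite{BC07,BC09,BC12}, one counts disks joined by gradient lines. This is the pearl model, and its structure constants are integers.

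Bar-Lev \cite{BL} constructs an action $\circledast$ of $QH^*(X)$ on $HF^*(L)$. Under five regularity assumptions, the main theorems of \cite{BL} say that $\circledast$ makes $HF^*(L)$ an algebra, and that $y\circledast a=\co(y)\circ a$, where $\co$ is the closed-open map. The construction imitates that of Biran-Cornea, and the equivalence of the two models is recorded there as expected but unknown.

The existence of such an algebra structure is now known in general. Abouzaid-Fukaya-Oh-Ohta-Ono \cite{AFOOO} use Kuranishi structures to prove that the closed-open map to Hochschild cohomology is a ring homomorphism. Hirschi-Hugtenburg \cite{HH} construct a chain-level open-closed field theory on differential forms. Theories over $\Z$ have been built in other chain models \cite{FOOOZ,Rabah}. To our knowledge, none of these works identifies the algebra defined by forms with the pearl algebra. We prove this identification.

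In Section \ref{space}, signed counts of pearly trees define a differential, a product $\circ$ and a closed-open map $\fc$ on Morse cochains. We write $PH^*(L)$ for the resulting cohomology over $\Lambda$, and $\tr$ for the sum of the coefficients of the local minima. The assumptions (R1) and (R2), stated in Section \ref{reg}, are the first two of the five in \cite{BL}.

\begin{thm}\label{main}
Assume \textup{(R1)} and \textup{(R2)}.
\begin{enumerate}[\upshape(i)]
\item For every bounding pair, $\circledast$ is defined, it makes $HF^*(L)$ a unital graded algebra over $QH^*(X)$, and $y\circledast a=\co(y)\circ a$.
\item For generic Morse data, the pearl counts are finite and define a cochain complex and chain maps $\circ$ and $\fc$, all with integer structure constants. For the trivial bounding pair there is an isomorphism of unital graded $\Lambda$-algebras $\Phi:PH^*(L)\to HF^*(L)$ such that
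\[
\Phi(\fc(y)\circ x)=y\circledast\Phi(x),\qquad \int_L\Phi(x)=\tr(x).
\]
\item If $L$ is monotone and $J$ is compatible, the pearl operations reduce modulo $2$ to those of Biran-Cornea. If moreover $L$ is spin, then $HF^*(L)$ is isomorphic, as an algebra over $QH^*(X)$, to their quantum homology with coefficients in $\Lambda$.
\end{enumerate}
\end{thm}

Here ``spin'' means that the relative spin structure comes from a spin structure. The Biran-Cornea algebra is written cohomologically, as in Convention \ref{normal}. Part (ii) does not require monotonicity.

In the monotone case the regularity assumptions can be removed altogether.

\begin{thm}\label{virtual}
Let $L$ be monotone, and let $J$ be a generic compatible almost complex structure. Define $HF^*(L)$ and $\co$ by Kuranishi structures and sufficiently small CF-perturbations, as in Section \ref{virt}, and put $y\circledast a=\co(y)\circ a$. Then the conclusions of Theorem \ref{main}\textup{(ii)} and \textup{(iii)} hold, without \textup{(R1)} or \textup{(R2)}.
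\end{thm}

The comparison extends to the higher products $\q_{k,0}$ on the complex $C$ of forms.

\begin{thm}\label{higher}
Assume \textup{(R1)} and \textup{(R2)}. Fix $m$, and take generic Morse data indexed by the pairs $0\le a<a'\le m$. Counts of pearly trees define a non-unital $A_\infty$ category with integer structure constants. Its objects are $0,\dots,m$, and its nonzero morphism spaces are the corresponding Morse complexes. If $L$ is monotone, this category is quasi-isomorphic over $\Lambda$ to the one with $\hom(a,a')=C$ for $a<a'$ and operations $\q_{k,0}$, $k\geq1$. In general, the same holds modulo any given energy.
\end{thm}

It is conjectured in \cite{BL} that the algebra is independent of $J$ when a regular pseudo-isotopy exists. The first part of the next corollary gives independence for monotone spin $L$ with no condition on any path of almost complex structures.

\begin{cor}\label{cor}
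Let $L$ be monotone, and use the trivial bounding pair.
\begin{enumerate}[\upshape(i)]
\item If $L$ is spin, any two compatible almost complex structures satisfying \textup{(R1)} and \textup{(R2)} give isomorphic algebras over $QH^*(X)$.
\item In the setting of Theorem \ref{main}\textup{(iii)} or Theorem \ref{virtual}, set all Novikov variables equal to $1$ in the complexes. Then the real dimension of $HF(L)$ is at most the dimension of the Biran-Cornea homology over $\Z/2$.
\end{enumerate}
\end{cor}

We make no comparison for nontrivial bounding pairs.

To prove these results, we smooth the Harvey-Lawson homotopy \cite{HL} and use it to transfer the operations from forms to Morse cochains. Each transferred structure constant is an integral. For a small enough smoothing, the integral is the local degree of a proper map, so it equals the pearl count exactly. Without monotonicity, the required size of the smoothing depends on the energy, and we also prove that the comparison maps and their homotopies converge. Parts (i) and (ii) of Theorem \ref{main} use no gluing theorem for pearly trees.

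Several ingredients come from earlier work. Kontsevich-Soibelman \cite{KS} use a smoothed Harvey-Lawson homotopy to compare Morse and de Rham products in the absence of disks. Fukaya-Oh-Ohta-Ono \cite{can} obtain trees of disks and gradient lines by homotopy transfer from their singular chain model, and in \cite{torbd} they handle signs by regarding forms as averages of chains. Our transversality argument adapts Smith's \cite[Appendix A]{Smith}, which keeps $J$ fixed and moves the Morse data by diffeomorphisms.

\subsection{Regularity assumptions}\label{reg}

By the \emph{regular setting} we mean that the following assumptions of Solomon-Tukachinsky \cite{ST} hold.
\begin{enumerate}[(R1)]
\item The moduli spaces $\M_{k+1,l}(\beta)$ of stable disks and $\M_{l+1}(\beta)$ of stable spheres are regular, and are smooth orbifolds with corners.
\item The evaluation maps $evb_0:\M_{k+1,l}(\beta)\to L$ and $ev_0:\M_{l+1}(\beta)\to X$ are proper submersions.
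\end{enumerate}
Regularity has its usual meaning: the linearized Cauchy-Riemann operators are onto, and the strata carry the resulting smooth structures. See \cite[Section 1.2]{ST} for homogeneous examples. Assumptions 3--5 of \cite{BL} require $evb_0$ to remain a proper submersion after a geodesic or horocyclic constraint is imposed. We derive them in Section \ref{algebra}.

By the \emph{virtual setting} we mean that $L$ is monotone and the operators are those of Section \ref{virt}.

\section{Background}

\subsection{Forms and currents}

We follow the orientation conventions of \cite[Section 2.1]{ST}. Let $f:M\to Y$ be a submersion that is proper on the support of $\xi$. Integration along the fiber is compatible with composition, and satisfies
\begin{equation}\label{push}
f_*(f^*\alpha\wedge\xi)=\alpha\wedge f_*\xi,\qquad g^*f_*\xi=(pr_1)_*pr_2^*\xi,
\end{equation}
where $g:M'\to Y$ and $pr_1,pr_2$ are the projections of $M'\times_YM$. If $\partial Y=\emptyset$, then
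\begin{gather}
df_*\xi=f_*d\xi+(-1)^{\dim M+|\xi|}(f|_{\partial M})_*\xi,\label{stokes}\\
M'\times_YM=(-1)^{(\dim M'-\dim Y)(\dim M-\dim Y)}M\times_YM'.\label{swap}
\end{gather}
When $f$ is not a submersion, $f_*\xi$ denotes the current $\alpha\mapsto\int_Mf^*\alpha\wedge\xi$. We put $[M]=f_*1$.

\subsection{Operators}\label{op}

Let $\Pi$ be a quotient of $H_2(X,L;\Z)$ on which $\omega$ and the Maslov index $\mu$ are defined. The ring $\Lambda$ consists of the series $\sum a_jT^{\beta_j}$ with $a_j\in\R$, $\beta_j\in\Pi$ and $0\le\omega(\beta_j)\to\infty$. The monomial $T^\beta$ has \emph{energy} $\omega(\beta)$ and degree $\mu(\beta)$, which is even. Let $C=A^*(L)\otimes\Lambda$ and $E=A^*(X)\otimes\Lambda$, completed with respect to energy.

Put $\varepsilon(\alpha)=1+\sum_jj(|\alpha_j|+1)$ and
\begin{equation}\label{q}
\q^\beta_{k,l}(\alpha;\eta)=(-1)^{\varepsilon(\alpha)}(evb_0)_*\Big(\bigwedge_{j=1}^levi_j^*\eta_j\wedge\bigwedge_{j=1}^kevb_j^*\alpha_j\Big),
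\end{equation}
where $evb_j$ and $evi_j$ are the boundary and interior evaluation maps of $\M_{k+1,l}(\beta)$. The unstable cases are $\q^0_{1,0}=d$ and $\q^0_{0,0}=0$. The operator $\q_{k,l}=\sum T^\beta\q_{k,l}^\beta$ has degree $2-k-2l$.

We use the following consequences of (R1) and (R2); see \cite{ST} and \cite[Sections 2.6, 5.2, 6.2.1]{BL}. Every nonconstant stable disk has $\mu\ge2$. The element $\q_{0,0}$ is a multiple of the strict unit $1$, which says that the trivial pair $(0,0)$ is a bounding pair. Hence the operators $\q_{k,0}$, $k\ge1$, satisfy the $A_\infty$ relations without curvature. Finally,
\begin{equation}\label{F}
\alpha_1\otimes\alpha_2\mapsto(-1)^{|\alpha_1|}\q_{2,0}(\alpha_1,\alpha_2),\qquad \eta\mapsto-\q_{0,1}(\eta)
\end{equation}
are chain maps $C\otimes C\to C$ and $E\to C$. They induce the product $\circ$ on $HF^*(L)=H^*(C,\q_{1,0})$ and the map $\co$.

Write $\q_{1,0}=d+\delta$. The operator $\delta$ has positive energy and strictly lowers the degree of differential forms.

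\subsection{Virtual operators}\label{virt}

Suppose that $L$ is monotone, so that again $\mu\geq2$ on nonconstant stable disks. Formula \eqref{q} can then be read as in \cite{cyc,spec,Kur}, with perturbations compatible with forgetting boundary marked points. For $(k,l)=(1,0),(2,0),(0,1)$, the operator $\q^\beta_{k,l}$ vanishes when $\mu(\beta)>2n$, for degree reasons. These operators therefore involve finitely many moduli spaces, and need no homotopy limit. We use three features of the construction.
\begin{enumerate}[(V1)]
\item Each moduli space has an oriented Kuranishi structure with strongly smooth evaluation maps. Near a map with smooth domain and surjective linearized operator, the Kuranishi map is transverse to zero, and its zero set has the usual smooth structure and orientation.
\item The pushforward is taken with a CF-perturbation for which $evb_0$ is strongly submersive. In a chart, this is a family of sections $s^\epsilon_w$ converging in $C^1$ to the Kuranishi map as $\epsilon\to0$, together with a compactly supported top form of mass one in the parameter $w$. One integrates against this form over the zero set of $s^\epsilon$. A composite of such pull-push operators is the pull-push operator of the fiber product, with the fiber product perturbation \cite[Chapters 7, 10]{Kur}.
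\item For small $\epsilon$, we have $\q_{1,0}^2=0$, and the maps \eqref{F} are chain maps.
\end{enumerate}

\subsection{Morse theory}

A \emph{Morse pair} on $L$ is a Morse-Smale pair whose metric is Euclidean in Morse coordinates near each critical point. Let $\phi_t$ be the negative gradient flow. A critical point $x$ has degree $|x|=\dim W^s(x)$. Choose orientations with $T_xW^u(x)\oplus T_xW^s(x)=T_xL$, orienting $0$-dimensional factors positively.

The spaces $W^u(x)$, $W^s(x)$, and the space $Q=L\times[0,\infty)$ of finite trajectories, are compactified by broken trajectories. The compactifications $\bW^u(x)$, $\bW^s(x)$, $\bQ$ are manifolds with corners, and the evaluation maps $ev_-,ev_+$ at the initial and final points are smooth \cite[Theorem 2.3 and the following remark]{W}.

Let $N$ be the free abelian group on the critical points. For a smooth form $\alpha$, put
\[
i_0(x)=[\bW^u(x)],\qquad p(\alpha)=\sum_x\Big(\int_{W^s(x)}\alpha\Big)x,\qquad H\alpha=(-1)^{|\alpha|}(ev_+)_*ev_-^*\alpha,
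\]
where the last formula uses $\bQ$ and defines a current.

\begin{prop}[Harvey-Lawson \cite{HL}]
The injection $i_0$ identifies the integral Morse complex $(N,\partial)$ with a subcomplex of the currents. For every smooth form $\alpha$, we have $(\phi_t)_*\alpha\to i_0p(\alpha)$ as $t\to\infty$.
\end{prop}

In particular, $p$ is a chain map. Applying \eqref{stokes} to $L\times[0,t]$ and letting $t\to\infty$ gives
\begin{equation}\label{HL}
dH+Hd=1-i_0p.
\end{equation}
We write $\one\in N$ for the sum of the local maxima, so $i_0\one=1$. We use the same notation on $X$.

\subsection{Homotopy transfer}

Suppose that $i:N\otimes\R\to A^*(L)$ is a chain map with $pi=1$, and that $h$ is an operator of degree $-1$ on $A^*(L)$ with $dh+hd=ip-1$. Put
\begin{equation}\label{IPG}
I=\sum_{j\ge0}(h\delta)^ji,\qquad P=\sum_{j\ge0}p(\delta h)^j,\qquad G=\sum_{j\ge0}(h\delta)^jh,\qquad \partial'=\partial+p\delta I.
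\end{equation}

\begin{prop}[Perturbation lemma, see \cite{Cr}]\label{HPL}
The operator $\partial'$ is a differential on $N\otimes\Lambda$. The maps $I$ and $P$ are chain maps between $(N\otimes\Lambda,\partial')$ and $(C,\q_{1,0})$, and $\q_{1,0}G+G\q_{1,0}=IP-1$.
\end{prop}

No side conditions on $h$ are needed. Since $PI-1$ has positive energy, $PI$ is invertible. Thus $I$ and $P$ are inverse homotopy equivalences.

\section{Pearly trees}

\subsection{The moduli space}\label{space}

\emph{Morse data} consist of a Morse pair on $X$ and a finite collection of at least three Morse pairs on $L$, indexed by \emph{labels}.

Let $(k,l)$ be either $(0,1)$, or $(k,0)$ with $k\geq 1$. A \emph{type} $\tau$ of \emph{kind} $(k,l)$ is a planar tree with at least one vertex, with the following structure.
\begin{itemize}
\item It has one root edge, $k$ boundary leaves and $l$ interior leaves. These edges are semi-infinite, and the others are called finite. All edges point towards the root.
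\item Each vertex $v$ receives $l_v$ interior leaves and $k_v$ other edges, with $k_v+l_v\ge1$. It carries a class $\beta_v$ for which $\M_v=\M_{k_v+1,l_v}(\beta_v)$ is nonempty. We call $v$ a \emph{pearl} if $(k_v,l_v)=(1,0)$. By stability, a pearl has $\mu(\beta_v)\geq2$.
\item A \emph{strand} is a maximal chain of edges joined at pearls, the interior leaf being excluded. Each strand has a label, and different strands have different labels.
\item The root and the boundary leaves carry critical points $x_0$ and $x_1,\dots,x_k$ of the Morse pairs of their strands. The interior leaf carries a critical point $y$ on $X$.
\end{itemize}
Put $\beta(\tau)=\sum\beta_v$. By Gromov compactness, there are finitely many types of a given kind and bounded energy. The kinds $(1,0)$, $(2,0)$ and $(0,1)$ are called \emph{basic}.

We build spaces over $L$ recursively. A boundary leaf carries $\bW^u(x_j)$. Let $Z_1,\dots,Z_{k_v}$ be the spaces on the edges entering $v$. Define
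\begin{equation}\label{rule}
\begin{aligned}
Z_v&=(-1)^{\varepsilon(Z_1,\dots,Z_{k_v})}\big(\cdots(\M_v\times_LZ_{k_v})\cdots\big)\times_LZ_1&&\text{if }l_v=0,\\
Z_v&=-\M_v\times_X\bW^u(y)&&\text{if }l_v=1,\\
Z_e&=-Z_v\times_L\bQ&&\text{if $e$ is a finite edge leaving $v$},\\
\bP(\tau)&=\bW^s(x_0)\times_LZ_v&&\text{if the root edge leaves $v$}.
\end{aligned}
\end{equation}
Here $Z_j$ is attached by $evb_j$, $\bW^u(y)$ by $evi_1$, and $\bQ$ by $ev_-$. The space $Z_v$ maps to $L$ by $evb_0$, and $Z_e$ by $ev_+$. In $\varepsilon$ we use the degree $|Z|=n-\vdim Z$. The formulas define a compact space $\bP(\tau)$, and orient it wherever it is transversely cut out. Its virtual dimension is
\begin{equation}\label{vdim}
\vdim\tau=|x_0|-\sum_{j=1}^k|x_j|-l|y|+\mu(\beta(\tau))+k+2l-2.
\end{equation}
Let $\cP(\tau)\subset\bP(\tau)$ be the subset where all domains are smooth, no trajectory is broken, and all lengths are positive. Its points have no automorphisms, because the stabilizer of a boundary point in $\mathrm{PSL}_2(\R)$ is torsion free.

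\begin{defn}
A type $\tau$ is \emph{admissible} if the following hold. If $\vdim\tau<0$, then $\bP(\tau)=\emptyset$. If $\vdim\tau=0$, then $\bP(\tau)=\cP(\tau)$, all disks occurring in it are regular, and the fiber products \eqref{rule} are transverse along it.
\end{defn}

Suppose that all types of kind $(k,l)$ are admissible. Writing $\#$ for the signed count, define
\begin{equation}\label{n}
\n_{k,l}(x_1,\dots,x_k;y)=\sum_{\vdim\tau=0}\#\cP(\tau)\,T^{\beta(\tau)}x_0,
\end{equation}
and add the term $\partial x_1$ when $(k,l)=(1,0)$. The sum is over types with the given inputs and a fixed labelling of the strands. Kinds $(1,0)$ and $(0,1)$ use one label, and kind $(2,0)$ uses three. Labels for larger $k$ are specified in Section \ref{hp}.

The \emph{pearl differential} is $\n_{1,0}$, and we put
\[
x_1\circ x_2=(-1)^{|x_1|}\n_{2,0}(x_1,x_2),\qquad \fc=-\n_{0,1}.
\]
We shall see that multiplication by $\one$ identifies the groups $H^*(N\otimes\Lambda,\n_{1,0})$ for the three labels. The resulting ring is $PH^*(L)$.

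\subsection{Transversality}

In this subsection we work in the regular setting.

\begin{lem}\label{fixed}
Let $(\Sigma,u,\vec z,\vec w)$ be a stable disk. Every vector in $T_{u(z_0)}L$ is the velocity of $u_t(z_0)$ for a smooth path $(\Sigma,u_t,\vec z,\vec w)$ of stable disks with fixed marked domain and $u_0=u$. In particular, $evb_0$ is a submersion on every stratum of $\M_{k+1,l}(\beta)$.
\end{lem}

\begin{proof}
On the manifold of parametrized holomorphic disks, evaluation at a fixed boundary point is a submersion. This is clear for constant disks. For nonconstant disks, it is the quotient map to $\M_{1,0}(\beta')$ followed by $evb_0$. The same reasoning applies to parametrized spheres.

Root the tree of components of $\Sigma$ at the one containing $z_0$. Every other component has a unique node leading towards the root, and on a disk component this is a boundary node. Add the components one at a time, moving away from the root. At each step, the space of maps is replaced by its fiber product with one of the submersions above. Hence the space of maps from $\Sigma$ submerses onto the space of maps from the root component. Now compose with evaluation at $z_0$.
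\end{proof}

\begin{prop}\label{trans}
Push each Morse pair in the data forward by its own generic diffeomorphism near the identity. Then all types are admissible.
\end{prop}

\begin{proof}
We use diffeomorphisms $\psi(q)=\exp_q\xi(q)$, with $\xi$ in a small ball of a separable Banach space of smooth vector fields. We choose this space so that its elements take arbitrary values on any finite set.

An unbroken configuration for the perturbed data consists of stable disks $u_v$ and unbroken trajectories $\gamma_e$ of the \emph{unperturbed} pairs, possibly of length zero. They satisfy
\begin{align}
evb_0(u_v)&=\psi(ev_-\gamma_e)&&\text{if $e$ leaves $v$},\label{out}\\
evb_j(u_v)&=\psi(ev_+\gamma_e)&&\text{if $e$ is the $j$th edge entering $v$},\label{in}
\end{align}
where $\psi$ is the diffeomorphism belonging to the label of $e$. At the interior leaf, \eqref{in} uses $evi_1$ and the diffeomorphism of $X$. Call the configuration \emph{reduced} if, for each boundary leaf $e$, the point $ev_+\gamma_e$ differs from all endpoints of the other trajectories on its strand. This is an open condition.

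\textbf{Step 1 (reduced configurations).} Fix a type, a stratum of each $\M_v$, and the set of edges of length zero. We claim that the linearization of the equations in all the variables, including the diffeomorphisms, is onto at a reduced configuration.

First keep the diffeomorphisms fixed and work outwards from the root. At a vertex, solve \eqref{out} by varying $u_v$, using Lemma \ref{fixed}. At a finite edge, solve \eqref{in} by varying $\gamma_e$ with its length fixed. Neither operation affects an equation already solved. Only the equations \eqref{in} at the leaves remain. Solve each by varying the value of its $\psi$ at $ev_+\gamma_e$, keeping the values at the other endpoints fixed. This affects no other equation, since the configuration is reduced and the labels are distinct. The claim follows.

There are countably many choices of types and strata. By the Sard-Smale theorem, for generic diffeomorphisms all the spaces of reduced configurations are transversely cut out. Each has dimension $\vdim\tau-c$, where $c=0$ for $\cP(\tau)$ and $c>0$ for the other strata.

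\textbf{Step 2 (unbroken configurations).} Suppose that an unbroken configuration with $\vdim\tau\le0$ is not reduced. Let $e_0,\dots,e_r$ be the edges of an offending strand, starting with the leaf. Then $q=ev_+\gamma_{e_0}$ is an endpoint of $\gamma_{e_j}$ for some $j\geq1$.

If $e_j$ is the root edge, then $\tau$ has kind $(1,0)$ and $q\in W^u(x_1)\cap W^s(x_0)$. Thus $|x_0|\ge|x_1|$, and \eqref{vdim} gives $\vdim\tau\ge1$, a contradiction. So $e_j$ is finite, and $ev_+\gamma_{e_j}$ lies in the same unstable manifold as $q$. Delete the first $j$ pearls of the strand, and attach the leaf at $ev_+\gamma_{e_j}$. This gives an unbroken configuration with fewer vertices, and lowers the virtual dimension by at least $2$. Repeating, we reach a reduced configuration of negative virtual dimension, contrary to Step 1.

Thus all unbroken configurations with $\vdim\tau\leq0$ are reduced. By Step 1, they exist only when $\vdim\tau=0$, and are then transverse points of $\cP(\tau)$.

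\textbf{Step 3 (broken configurations).} Cut a configuration with $\vdim\tau\le0$ at all of its $c\ge1$ breaking points. The pieces are unbroken configurations and Morse trajectories between critical points. By \eqref{vdim}, their virtual dimensions add up to $\vdim\tau-c<0$. Each is nonnegative, by Step 2 and the Morse-Smale condition. This is a contradiction.
\end{proof}

\subsection{The monotone case}\label{mon}

Let $L$ be monotone. The spaces $\cP(\tau)$ of kinds $(1,0)$ and $(2,0)$ are those that define the Biran-Cornea differential and product. Those of kind $(0,1)$ define their quantum inclusion for the reversed gradient flows. They use one metric on the three strands of the product, but this is inessential \cite[Appendix A]{Smith}. We need the following results of theirs; \cite[Sections 2, 3]{BCs} is a survey.

\begin{prop}[{\cite[Sections 3, 5]{BC07}, \cite{BC09}, \cite[Appendix A]{BC12}}]\label{BC}
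For Morse data in general position, there is a residual set of compatible $J$ for which all basic types are admissible. The pearl homology is a unital algebra over the quantum homology of $X$, with unit $\one$, and is independent of the generic choices. This holds over $\Z/2$, and with signs when $L$ is spin.
\end{prop}

Admissibility is the way compactness of the $0$-dimensional spaces is proved there. A configuration with a bubble, a broken trajectory or an edge of length zero is reduced to a point of a regular moduli space of negative dimension. The word ``generic'' in Theorem \ref{virtual} refers to this residual set.

The Biran-Cornea action, which we denote by $y\cdot x$, counts strings of pearls containing one parametrized disk $u$, possibly constant. This disk is entered at $-1$, is left at $1$, and satisfies $u(0)\in W^u(y)$. For generic $J$ there is no such configuration of negative virtual dimension.

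\begin{lem}\label{action}
The configurations counted by $y\cdot\one$ are in bijection with those counted by $\fc(y)$.
\end{lem}

\begin{proof}
Delete everything that precedes $u$. What remains has kind $(0,1)$, and its virtual dimension is minus the Maslov index of the deleted pearls. By admissibility, no pearls were deleted. Conversely, in a configuration counted by $\fc(y)$, the conditions $w_1=0$ and $z_0=1$ parametrize the first disk $u$. The point $u(-1)$ lies in $W^u(x)$ for a unique $x$. This $x$ is a local maximum, since otherwise we would get a configuration for the action of negative virtual dimension.
\end{proof}

Next we compare signs. Biran-Cornea orient the same spaces as fiber products of the same factors, using the orientations of disk spaces from \cite{FOOO}. Since Maslov indices are even, their rule differs from \eqref{rule} by a sign $\sigma$ depending only on $n$, the parities of the ends, and the number of pearls on each strand. Their rule is \emph{coherent}, meaning that the following hold as identities between orientation formulas.
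\begin{enumerate}[(a)]
\item A face on which an edge has length zero is oriented oppositely to the corresponding nodal face for the type with that edge contracted.
\item In kind $(1,0)$ and virtual dimension $1$, all once-broken faces with given ends have the product orientation times one common sign.
\end{enumerate}

\begin{lem}\label{signs}
Any coherent rule that differs from \eqref{rule} by such a sign $\sigma$ gives the operations $\n_{1,0},\n_{2,0},\n_{0,1}$, up to signs depending only on $n$ and the parities of the inputs.
\end{lem}

\begin{proof}
We first check that \eqref{rule} is coherent. Put $DZ=(-1)^{\dim Z}\partial Z$, so that $d[Z]=[DZ]$ by \eqref{stokes}. Denote the operations at vertices and edges in \eqref{rule} by $\q$ and $h$. The structure equations of \cite[Proposition 2.4]{ST} are obtained by matching terms with oriented faces, and so is \eqref{HL}. Thus $Dh+hD=i_0p-1$, and $D\q(Z_1,\dots,Z_k)$ contains both $\q(\dots,DZ_j,\dots)$ and the nodal face $\q(\dots,\q(Z_j,\dots),\dots)$ with the sign $-(-1)^{\sum_{j'<j}(|Z_{j'}|+1)}$. Likewise, $D\q_{0,1}(Y)$ contains $-\q_{1,0}(\q_{0,1}(Y))$. The term $-1$ in $Dh+hD$ is the face of length zero, so it cancels the nodal face. This is (a). The faces left over in $A=\sum(\delta h)^j\delta$ give $DA+AD+Ai_0pA=0$, which is (b).

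Both rules satisfy (a), so $\sigma$ does not change when an edge is contracted. It is therefore independent of the numbers of pearls, except that in kind $(1,0)$ it might take one value on Morse trajectories and another on strings with pearls. Apply (b) to a face made of two strings, and to a face made of a Morse trajectory followed by a string. It shows that the two values agree.
\end{proof}

\begin{con}\label{normal}
We grade the Biran-Cornea algebra by $|x|=\dim W^s(x)$, and list the inputs of its product counterclockwise (they list them clockwise). We fix the degree-dependent signs in the product and in $y\cdot\one$ so that the terms of energy zero are those of \eqref{rule}, which represent the wedge product and restriction to $L$.
\end{con}

A degree-dependent sign in the differential does not change the cohomology. Also, $y\cdot x=(y\cdot\one)\circ x$ in any unital algebra. So Lemmas \ref{action} and \ref{signs} show that, for generic $J$, the Biran-Cornea algebra is $PH^*(L)$ with the action $\fc(y)\circ x$. To treat a non-generic $J$ we need one more lemma.

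\begin{lem}\label{stable}
Suppose that all basic types are admissible for $J$. For every $J'$ sufficiently close to $J$, the counts \eqref{n} of basic kind are the same for $J'$ as for $J$.
\end{lem}

\begin{proof}
In virtual dimension $0$, monotonicity and \eqref{vdim} bound the energy and the number of pearls. By the implicit function theorem, each of the finitely many configurations for $J$ continues to a locally unique configuration for $J'$, with the same sign. Suppose there were further configurations for a sequence $J'\to J$. By Gromov compactness, a subsequence has constant type $\tau$ and converges to a point of $\bP(\tau)=\cP(\tau)$. The limit has no bubbles or breaking, so the convergence is smooth. This contradicts local uniqueness.
\end{proof}

\section{Smoothing the gradient flow}

\subsection{The homotopy}

Choose an even number of vector fields that span every tangent space of $L$. Let $\theta_b$ be the time-one flow of their linear combination with coefficients $b$. Let $B$ be an open ball about $0$ on which $b\mapsto\theta_b(q)$ is a submersion for every $q\in L$. A \emph{smoothing of size $r$} is a top form $\nu$ on $B$ with integral $1$ and compact support in $\{|b|\le r\}$, together with a similar choice for $X$.

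For a current $\zeta$, put $\rho\zeta=\int_B(\theta_b)_*\zeta\,\nu(b)$. By the choice of $B$, this is a smooth form. On $L\times[0,1]\times B$, put $ev_-(q,t,b)=q$ and $ev_+(q,t,b)=\theta_{tb}(q)$. The map $ev_+$ is a submersion, so
\[
\kappa\alpha=(-1)^{|\alpha|}(ev_+)_*(ev_-^*\alpha\wedge\nu)
\]
is smooth whenever $\alpha$ is. Define
\[
i=\rho i_0,\qquad h=-\rho H-\kappa.
\]

\begin{lem}\label{homotopy}
The map $i$ is a chain map to smooth forms, $h$ preserves smooth forms, and $dh+hd=ip-1$. If the smoothing is small enough, then $pi=1$.
\end{lem}

\begin{proof}
The operator $\rho$ commutes with $d$, and \eqref{stokes} gives $d\kappa+\kappa d=1-\rho$. By \eqref{HL},
\[
dh+hd=-\rho(1-i_0p)-(1-\rho)=ip-1.
\]
For $|x|=|x'|$, the number $\int_{W^s(x')}i(x)$ is the average intersection number of $W^s(x')$ with $\theta_bW^u(x)$. The spaces $\bW^s(x')$ and $\bW^u(x)$ have disjoint images unless $x=x'$. In that case they meet only at $x$, transversely and positively. Both statements persist for small $b$.
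\end{proof}

\subsection{Localization}

Define the \emph{weight} $w_\nu(\tau)\in\R$ of a type as follows. Place the forms $i(x_j)$ and $i(y)$ on the leaves. Apply $\q^{\beta_v}_{k_v,l_v}$ at each vertex and $h$ along each finite edge. Then integrate the result over $W^s(x_0)$. For degree reasons, the weight vanishes unless $\vdim\tau=0$.

\begin{prop}\label{local}
Let $\tau$ be admissible with $\vdim\tau=0$. For every sufficiently small smoothing,
\[
w_\nu(\tau)=\#\cP(\tau).
\]
In the virtual setting, this holds once $\epsilon$ is small enough, depending on $\nu$.
\end{prop}

\begin{proof}
We begin with the regular setting. A \emph{family} is an oriented orbifold with corners $Z$, with a submersion $ev$ to $L$ or $X$ and a proper map $\pi$ to a product $\mathbf B$ of parameter balls. It defines a smooth form
\[
\{Z\}=ev_*\pi^*\boldsymbol\nu,
\]
where $\boldsymbol\nu$ is the product of the forms $\nu$. The balls have even dimension, so moving them or the forms $\nu$ past other factors introduces no signs.

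We have $i(x)=\{\bW^u(x)\times B\}$, with evaluation map $\theta_b\circ ev_+$. Apply \eqref{push} to the inputs of \eqref{q}, starting with the last one. This gives
\begin{align*}
\q_{k,0}^\beta(\{Z_1\},\dots,\{Z_k\})&=(-1)^\varepsilon\big\{\big(\cdots(\M_{k+1,0}(\beta)\times_LZ_k)\cdots\big)\times_LZ_1\big\},\\
\q_{0,1}^\beta(\{Y\})&=-\{\M_{1,1}(\beta)\times_XY\}.
\end{align*}
In the same way,
\begin{equation}\label{hZ}
h\{Z\}=-\{(Z\times_L\bQ)\times B\}-\{Z\times[0,1]\times B\},
\end{equation}
because the sign $(-1)^{|\alpha|}$ in $H$ and $\kappa$ cancels the sign \eqref{swap}. All these fiber products are transverse, and all the resulting spaces are again families.

Consequently $w_\nu(\tau)$ is a sum of integrals
\begin{equation}\label{integral}
\int_{\tP}\pi^*\boldsymbol\nu,
\end{equation}
one for each way of choosing a term of \eqref{hZ} on every finite edge. In each of them, $\pi:\tP\to\mathbf B$ is a proper map that does not depend on $\nu$, and $\dim\tP=\dim\mathbf B$.

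Suppose that the second term of \eqref{hZ} is chosen on some edge. A point of $\pi^{-1}(0)$ then gives a point of $\bP(\tau)$ with an edge of length zero. There is none, by admissibility. Since $\pi$ is proper, its image misses a neighborhood of $0$, and \eqref{integral} vanishes for small smoothings.

Suppose that the first term is chosen on every edge. Comparing with \eqref{rule}, we get $\pi^{-1}(0)=\bP(\tau)$, including orientations. By admissibility, this is a finite set of interior regular points of $\pi$ with trivial isotropy. By properness, $\pi$ is a covering over a neighborhood of $0$, of degree $\#\cP(\tau)$. For small smoothings, \eqref{integral} equals this degree.

We turn to the virtual setting. By the composition formula in (V2), the weight is again a sum of integrals \eqref{integral}, now over Kuranishi spaces with the fiber product perturbations. The terms with $\pi^{-1}(0)=\emptyset$ vanish as before.

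For the remaining term, take a chart $V$ about a point of $\cP(\tau)$, with Kuranishi map $s:V\to\mathcal E$. By (V1) and admissibility, $(s,\pi):V\to\mathcal E\times\mathbf B$ is a local diffeomorphism at this point. Shrink $V$ so that $(s,\pi)$ identifies it with a product of balls. Choose the smoothing so small that the part of $\tP$ over the support of $\boldsymbol\nu$ lies in these finitely many charts, and that this support lies in each $\pi(V)$. For small $\epsilon$, the perturbed zero set over the support also lies in these charts. Since $s_w^\epsilon\to s$ in $C^1$, the zero set of each $s_w^\epsilon$ in each chart is a graph over the support, with the same orientation as that of $s$. Both $\boldsymbol\nu$ and the form in $w$ have mass one. So each chart contributes the sign of its point.
\end{proof}

We also need a vanishing statement. A \emph{generalized weight} of $\tau$ is defined like the weight, except that along each edge we apply a product of at most two operators of the form $h$ or $ip$. This includes the leaves, after $i$, and the root edge, before integrating. Each operator may use a different smoothing.

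\begin{lem}\label{support}
In the regular setting, suppose that $\bP(\tau)=\emptyset$. Then there is $r>0$ such that every generalized weight of $\tau$ made with smoothings of size $r$ vanishes.
\end{lem}

\begin{proof}
Write $q\preceq q'$ if a possibly broken or constant trajectory runs from $q$ to $q'$. This relation is reflexive and transitive, and it is closed because $\bQ$ is compact. Moving forwards in it preserves the image of $\bW^u(x)$, and moving backwards preserves the image of $\bW^s(x)$.

Every point in the support of $h\alpha$ or $ip\alpha$ is within distance $O(r)$ of a point $q'$ with $q\preceq q'$ for some $q$ in the support of $\alpha$. The support of $i(x)$ is within $O(r)$ of the image of $\bW^u(x)$. Every point in the support of $\q^\beta_{k,l}(\alpha;\eta)$ is $evb_0(u)$ for a stable disk $u$ whose other marked points map to the supports of the inputs.

A nonzero generalized weight therefore gives disks and trajectories that satisfy the incidence conditions up to $O(r)$. If this happened for a sequence $r\to0$, we could pass to a limit and concatenate the trajectories on each edge. The result would be a point of $\bP(\tau)$.
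\end{proof}

\section{Main theorems}

\subsection{Algebra structure}\label{algebra}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Each space in assumptions 3--5 of \cite{BL} is a fiber product $W\times_Y\M_{k+1,l}(\beta)$. Here $W$ is an interval or a square, and the map $\M_{k+1,l}(\beta)\to Y$ depends only on the marked domain. The paths of Lemma \ref{fixed} therefore lift to the fiber product with constant $W$-coordinate, and stay in one corner stratum. So $evb_0$ is a submersion on every corner stratum, and hence a submersion. It is proper because the fiber product is compact. Thus assumptions 3--5 hold, and \cite[Theorems 1.1--1.3]{BL} apply.
\end{proof}

\subsection{Comparison of the two models}

\begin{prop}\label{compare}
Suppose that all basic types are admissible. Work in the regular setting, or in the virtual setting with $\epsilon$ small. Then $\n_{1,0}^2=0$, and $\circ$ and $\fc$ are chain maps. For each label there is a homotopy equivalence
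\[
\Phi:(N\otimes\Lambda,\n_{1,0})\to(C,\q_{1,0})
\]
with $\Phi(\one)=1$ and $\int_L\Phi=\tr$. On cohomology,
\[
\Phi(x_1\circ x_2)=\Phi(x_1)\circ\Phi(x_2),\qquad \Phi(\fc(y))=\co(y).
\]
\end{prop}

\begin{proof}
For a small smoothing, Lemma \ref{homotopy} and Proposition \ref{HPL} provide $I,P,G,\partial'$ for each label. Both $h$ and $\delta$ lower the degree of forms. Hence they kill $1$, and their images have integral zero. It follows that
\begin{equation}\label{unit}
I\one=1,\qquad P1=\one,\qquad \textstyle\int_LI=\tr,\qquad \tr P=\int_L.
\end{equation}

Let $F$ be either chain map in \eqref{F}. On its source we also write $I,P,G$ for the following maps. On $E$ they are $i,p,h$. On $C\otimes C$ they are $I\otimes I$, $P\otimes P$ and $G\otimes1+IP\otimes G$. In both cases $G$ is a homotopy between $IP$ and $1$.

Let $F_\infty$ be the corresponding pearl operation, $\circ$ or $\fc$. Expand $\partial'$ and $PFI$ using \eqref{IPG}. The results are exactly the formulas for $\n_{1,0}$ and $F_\infty$, with each $\#\cP(\tau)$ replaced by $w_\nu(\tau)$.

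\textbf{Case 1 ($L$ monotone).} There are finitely many basic types of virtual dimension $0$. Choose $\nu$, and then $\epsilon$ in the virtual setting, so that Proposition \ref{local} holds for all of them. Then $\partial'=\n_{1,0}$ and $PFI=F_\infty$. Since $IP$ is homotopic to $1$, we can take $\Phi=I$.

\textbf{Case 2 (the general regular setting).} For each $j\ge1$ there are finitely many basic types of energy at most $j$. Choose a decreasing sequence $r_j$ such that, at size $r_j$, Proposition \ref{local} holds for those of virtual dimension $0$ and Lemma \ref{support} holds for those of negative virtual dimension. Take a smoothing of size $r_j$, and denote the resulting maps by $I_j,P_j,G_j,\partial_j$ and $F_j=P_jFI_j$. Writing $\equiv_j$ for equality modulo energy greater than $j$, we have
\[
\partial_j\equiv_j\n_{1,0},\qquad F_j\equiv_jF_\infty.
\]
Letting $j\to\infty$ shows that $\n_{1,0}^2=0$ and that $F_\infty$ is a chain map.

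Put
\[
U_j=P_{j+1}I_j,\qquad K_j=P_{j+1}(G_jF-FG_{j+1})I_j.
\]
Then $U_j\partial_j=\partial_{j+1}U_j$, and
\begin{equation}\label{K}
\begin{aligned}
\partial_{j+1}K_j+K_j\partial_j&=P_{j+1}\big((I_jP_j-1)F-F(I_{j+1}P_{j+1}-1)\big)I_j\\
&=U_jF_j-F_{j+1}U_j.
\end{aligned}
\end{equation}
Expand $U_j-1$ and $K_j$ using \eqref{IPG} and $pi=1$. Every matrix coefficient is a signed sum of generalized weights of basic types. The map $U_j$ has degree one less than $\partial_j$, and $K_j$ has degree one less than $F_j$. So all the types involved have virtual dimension $-1$. By admissibility and Lemma \ref{support},
\[
U_j\equiv_j1,\qquad K_j\equiv_j0.
\]

Hence $\Psi_j=\lim_{m\to\infty}U_m\cdots U_{j+1}U_j$ exists. It is invertible, and
\[
\Psi_j\equiv_j1,\qquad \Psi_j=\Psi_{j+1}U_j,\qquad \Psi_j\partial_j=\n_{1,0}\Psi_j.
\]
On the Morse complex of $X$ we have $U_j=\Psi_j=1$. By \eqref{K}, the map $\Psi_{j+1}K_j\Psi_j^{-1}$ is a homotopy between $\Psi_jF_j\Psi_j^{-1}$ and $\Psi_{j+1}F_{j+1}\Psi_{j+1}^{-1}$. Since $K_j\equiv_j0$, the sum of these homotopies converges. It is a homotopy between $\Psi_1F_1\Psi_1^{-1}$ and $F_\infty$.

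Take $\Phi=I_1\Psi_1^{-1}$. Then $\Phi F_\infty$ is homotopic to $I_1P_1F\Phi$, and hence to $F\Phi$. By \eqref{unit}, each $U_j$ preserves $\one$ and $\tr$. So $\Phi(\one)=1$ and $\int_L\Phi=\tr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii), (iii)]
By Proposition \ref{trans}, we may apply Proposition \ref{compare}. On cohomology we have $\Phi(x\circ\one)=\Phi(x)$ and $\Phi(\one\circ x)=\Phi(x)$. So multiplication by $\one$ identifies the cohomologies for the three labels, compatibly with $\Phi$. Thus $\Phi:PH^*(L)\to HF^*(L)$ is an isomorphism of unital rings. By part (i),
\[
\Phi(\fc(y)\circ x)=\co(y)\circ\Phi(x)=y\circledast\Phi(x).
\]
This proves (ii). For (iii), Lemma \ref{stable} lets us replace $J$ by a nearby $J'$ in the residual set of Proposition \ref{BC}, without changing the pearl operations. For $J'$, these operations were identified with those of Biran-Cornea in Section \ref{mon}.
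\end{proof}

\begin{proof}[Proof of Theorem \ref{virtual}]
All basic types are admissible, by Proposition \ref{BC}. Apply Proposition \ref{compare} and argue as above. Lemma \ref{stable} is not needed, since $J$ is already generic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{main}(iii) and the invariance statement in Proposition \ref{BC}. For (ii), all the series in Case 1 above are finite, by monotonicity and degree. So the identities there remain true after setting $T^\beta=1$. The two groups in question are then the cohomologies of one finitely generated free $\Z/2$-graded complex over $\Z$, with coefficients in $\R$ and in $\Z/2$. The rank of an integer matrix cannot increase on reduction modulo $2$, which gives the inequality.
\end{proof}

\subsection{Higher products}\label{hp}

\begin{proof}[Proof of Theorem \ref{higher}]
Given objects $a_0<\dots<a_k$, number the complementary regions of a planar tree of kind $(k,0)$ by $a_0,\dots,a_k$ in order. Give the strand between regions $a$ and $a'$ the label $(a,a')$. A vertex that is not a pearl has at least two inputs, so different strands get different labels. Proposition \ref{trans} therefore applies, and \eqref{n} defines $\n_{k,0}$.

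Apply homotopy transfer \cite[Proposition 1.12]{Sei} to the category with morphism spaces $C$, using on $\hom(a,a')$ the maps $I,P,G$ for the label $(a,a')$. It gives an $A_\infty$ structure $\q'$ on the Morse complexes and an $A_\infty$ functor $\mathfrak f$. They are given by $\q'_1=\partial'$, $\mathfrak f_1=I$, and, for $k\ge2$,
\[
\q'_k=PS_k,\qquad \mathfrak f_k=GS_k,\qquad S_k=\sum_{\substack{j\ge2\\k_1+\dots+k_j=k}}\q_{j,0}(\mathfrak f_{k_1},\dots,\mathfrak f_{k_j}).
\]
No further signs appear, since each $\mathfrak f_k$ has degree $0$ in the shifted grading. The functor is a quasi-isomorphism because $I$ is.

Expanding the recursion shows that $\q'_k$ is given by \eqref{n}, with $w_\nu(\tau)$ in place of $\#\cP(\tau)$. Since $k\le m$, there are finitely many types below a given energy. By Proposition \ref{local}, for a small smoothing, $\q'_k$ agrees with $\n_{k,0}$ up to that energy. As the energy is arbitrary, the operations $\n_{k,0}$ satisfy the $A_\infty$ relations exactly. If $L$ is monotone, there are finitely many types of virtual dimension $0$ in all, and one smoothing gives $\q_k'=\n_{k,0}$ for every $k$.
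\end{proof}

\section{An example}

Let $L\subset\mathbb{C}P^2$ be the Clifford torus. Take $\Pi=H_2(X,L;\Z)/\ker\mu$, let $T$ be the Novikov variable of degree $2$, and let $y$ be the hyperplane class. It is shown in \cite[Section 7]{BL} that $\co(y)=T$ over $\R$, and the resemblance to the formula of \cite[Theorem 2.3.2]{BC09} over $\Z/2$ is noted there. Theorem \ref{main} lets us deduce the second formula from the first.

By \cite{Cho}, exactly three disks of Maslov index $2$ pass through each point of $L$. Their boundary classes satisfy $c_1+c_2+c_3=0$, and any two of them form a basis of $H_1(L;\Z)$. Let $s_1,s_2,s_3$ be their signs. For a closed $1$-form $\alpha$, formula \eqref{q} gives $\delta\alpha=\pm T\sum s_j\int_{c_j}\alpha$. Use perfect Morse functions. For $|x|=1$, Case 1 of Proposition \ref{compare} gives
\[
\n_{1,0}(x)=p\delta i(x)=\pm T\,\langle x,s_1c_1+s_2c_2+s_3c_3\rangle\,\one.
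\]

For the standard spin structure the three signs agree, so $\n_{1,0}$ vanishes on critical points of degree at most $1$. The minimum is a product of two critical points of degree $1$, up to sign and a multiple of $T\one$, so $\n_{1,0}=0$. The integral pearl complex therefore embeds in $HF^*(L)$. Hence $\co(y)=T$ implies $\fc(y)=T\one$ over $\Z$. Reducing modulo $2$, we find that $y$ acts as multiplication by $T$ on the Biran-Cornea homology, which is free of rank $4$.

For each of the other three spin structures, exactly two signs change. Then $\sum s_jc_j$ is twice a primitive class, so $2T\one$ is exact and $T$ annihilates $HF^*(L)$, in agreement with \cite{Cho}. The complex modulo $2$ is unchanged. Thus the inequality in Corollary \ref{cor}(ii) can be strict.

\end{document}
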